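\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal C_\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\title{Uniform Resolvent Estimates for the Minnaert Bubble:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small bubble whose density and bulk modulus scale like the square of its size resonates at the Minnaert frequency. Li and Sini proved that the field it scatters, and the resolvent of the acoustic Hamiltonian, are approximated by those of a point scatterer, uniformly in space and across the resonance.
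\medskip

We give a short proof of their theorems from a single a priori estimate. The bubble is treated as a source in the dual of $H^1$, and there are two main steps.
\begin{enumerate}
\item An energy estimate shows that the field is almost constant in the bubble.
\item Integrating the field against the equilibrium measure gives a scalar equation for the total strength of the source. Its coefficient is the Minnaert denominator, radiation damping included.
\end{enumerate}
The argument uses neither the Neumann--Poincar\'e operator nor a Dirichlet-to-Neumann map, and its constants stay bounded as the frequency tends to zero. As a by-product, we recover the two Minnaert resonances.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The mathematical model}

We work in the setting of Li and Sini \cite{LS}. Let $\Omega\subset\R^3$ be a bounded connected open set with $C^2$ boundary $\Gamma$, and fix $y_0\in\R^3$. The bubble is $\Omega_\vep:=y_0+\vep(\Omega-y_0)$. The mass density and the bulk modulus are
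\[
(\rho_\vep,k_\vep):=(\rho_1\vep^2,k_1\vep^2)\ \text{ in }\Omega_\vep,
\qquad
(\rho_\vep,k_\vep):=(\rho_0,k_0)\ \text{ in }\R^3\setminus\Omega_\vep,
\]
with positive constants $\rho_0,\rho_1,k_0,k_1$. We put $c_0:=\sqrt{k_0/\rho_0}$.

Let $\omega>0$, and let $u^{in}_\omega$ solve $(\Delta+\omega^2/c_0^2)u^{in}_\omega=0$ in $\R^3$. The total field $u_{\omega,\vep}=u^{in}_\omega+u^{sc}_{\omega,\vep}\in H^1_\loc(\R^3)$ is the weak solution of
\begin{equation}\label{eq:scat}
\nabla\cdot\frac1{\rho_\vep}\nabla u_{\omega,\vep}+\frac{\omega^2}{k_\vep}u_{\omega,\vep}=0\quad\text{in }\R^3
\end{equation}
whose scattered part is radiating, that is, $(\partial_{|x|}-i\omega/c_0)u^{sc}_{\omega,\vep}=o(|x|^{-1})$ at infinity.

We write $L^2_s$ for the space with norm $\|(1+|x|^2)^{s/2}u\|_{L^2(\R^3)}$, and $B_r(y_0)$ for the ball of radius $r$ about $y_0$. The outgoing fundamental solution of $-\Delta-\lambda^2$ is
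\[
G_\lambda(x):=\frac{e^{i\lambda|x|}}{4\pi|x|},\qquad\lambda\in\CC .
\]

\subsection{The Minnaert frequency and the acoustic fields}

Let $S_0^{-1}1\in H^{-1/2}(\Gamma)$ be the equilibrium density, whose Newtonian potential equals $1$ on $\Gamma$. The capacitance, the Minnaert frequency and the Minnaert denominator are
\begin{equation}\label{eq:D}
\cO:=\int_\Gamma S_0^{-1}1\,d\sigma,\qquad
\omega_M:=\sqrt{\frac{\cO k_1}{|\Omega|\rho_0}},\qquad
D_\vep(z):=\omega_M^2-z^2-i\vep\frac{z^3\cO}{4\pi c_0}.
\end{equation}
Throughout, $\alpha>1/2$ and $Z>0$ are fixed. The positive constants $C$ and $\vep_0$ depend only on $\alpha$, $Z$, $\Omega$, $y_0$ and the material constants, and also on the parameter $a$ where it occurs. The first result is \cite[Theorem 1.1]{LS}, with the dependence on the incident wave made explicit.

\begin{theorem}\label{th:field}
For $0<\vep<\vep_0$ and $0<\omega\le Z$,
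\[
\Big\|u^{sc}_{\omega,\vep}-\frac{\vep\omega^2\cO}{D_\vep(\omega)}\,u^{in}_\omega(y_0)\,G_{\omega/c_0}(\cdot-y_0)\Big\|_{L^2_{-\alpha}}
\le\frac{C\vep^{3/2}}{|D_\vep(\omega)|}\,\|u^{in}_\omega\|_{H^2(B_1(y_0))}.
\]
\end{theorem}

\subsection{The Minnaert frequency and the resolvents}

The Hamiltonian $H_\vep:=k_\vep\nabla\cdot\rho_\vep^{-1}\nabla$, with domain $\{u\in H^1(\R^3):H_\vep u\in L^2(\R^3)\}$, is self-adjoint in $L^2(\R^3,k_\vep^{-1}dx)$. For $z\in\CC_+:=\{\im z>0\}$ let
\[
R_\vep(z):=(-H_\vep-z^2)^{-1},\qquad R_0(z):=(-c_0^2\Delta-z^2)^{-1}.
\]
For real $z\neq0$, these operators are defined as limits from $\CC_+$, acting from $L^2_\alpha$ to $L^2_{-\alpha}$. Thus $R_0(z)h=c_0^{-2}G_{z/c_0}*h$.\footnote{This formula is displayed with a minus sign in \cite{LS}. The definition $(-c_0^2\Delta-z^2)^{-1}$, which we share with that paper, gives the plus sign.} As in \cite{LS}, the existence of these limits and the solvability of \eqref{eq:scat} for fixed $\vep$ are classical facts that belong to the setting; see also \cite{CK,MP}. The second result is \cite[Theorem 1.2]{LS}.

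\begin{theorem}\label{th:res}
Let $0<\vep<\vep_0$, $z\in\overline{\CC_+}$ with $0<|z|\le Z$, and $h\in L^2_\alpha$. Put $v:=R_0(z)h$.
\begin{enumerate}[(1)]
\item Let $a>0$, and let $\chi_{a,\vep}$ equal $a\vep^2$ in $\Omega_\vep$ and $1$ elsewhere. Then
\begin{equation}\label{eq:res1}
\Big\|R_\vep(z)(\chi_{a,\vep}h)-v-\frac{\vep z^2\cO}{D_\vep(z)}\,v(y_0)\,G_{z/c_0}(\cdot-y_0)\Big\|_{L^2_{-\alpha}}
\le\frac{C\vep^{3/2}}{|D_\vep(z)|}\,\|h\|_{L^2_\alpha}.
\end{equation}
\item If also $h\in H^2_\loc(\R^3)$, then
\begin{multline*}
\Big\|R_\vep(z)h-v-\frac{\vep\cO}{D_\vep(z)}\big(z^2v(y_0)+h(y_0)\big)G_{z/c_0}(\cdot-y_0)\Big\|_{L^2_{-\alpha}}\\
\le\frac{C\vep^{3/2}}{|D_\vep(z)|}\big(\|h\|_{L^2_\alpha}+\|h\|_{H^2(B_1(y_0))}\big).
\end{multline*}
\end{enumerate}
\end{theorem}

The solution operator of $\nabla\cdot\rho_\vep^{-1}\nabla u+z^2k_\vep^{-1}u=-h$ is $\widetilde R_\vep(z)h:=R_\vep(z)(k_\vep h)$. To describe its limit, set $P(z):=R_0(z)$ for $z\ne\pm\omega_M$, and
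\[
P(z)h:=R_0(z)h+\frac{4\pi ic_0}{z}\,(R_0(z)h)(y_0)\,G_{z/c_0}(\cdot-y_0)\qquad\text{for }z=\pm\omega_M .
\]
The following statements correspond to Theorem 1.4 and Corollaries 1.5 and 1.3 of \cite{LS}.

\begin{corollary}\label{co}
Estimate \eqref{eq:res1} holds with $k_0^{-1}\widetilde R_\vep(z)h$ in place of $R_\vep(z)(\chi_{a,\vep}h)$. Moreover, for fixed $z\in\overline{\CC_+}\setminus\{0\}$ and $\vep\to0$:
\begin{enumerate}[(1)]
\item the norm of $\widetilde R_\vep(z)-k_0P(z):L^2_\alpha\to L^2_{-\alpha}$ is $O(\vep)$ if $z\neq\pm\omega_M$, and $O(\vep^{1/2})$ if $z=\pm\omega_M$;
\item $R_\vep(z)h\to P(z)h$ in $L^2_{-\alpha}$ for every $h\in L^2_\alpha$ that vanishes near $y_0$.
\end{enumerate}
\end{corollary}

The scattering resonances are the poles of the meromorphic continuation to $\CC$ of $R_\vep(z):L^2_{\mathrm{comp}}\to L^2_\loc$. Our estimates also give their location, found in \cite[Section 5]{LS}.

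\begin{theorem}\label{th:poles}
Let $Z>\omega_M$. For $0<\vep<\vep_0$ there are exactly two resonances in the disc $|z|<Z$, and they satisfy
\[
z_\pm(\vep)=\pm\omega_M-i\vep\frac{\omega_M^2\cO}{8\pi c_0}+O(\vep^2).
\]
\end{theorem}

\subsection{Comparison with related works}

The Minnaert frequency of a bubble of general shape and the far-field monopole approximation were derived in \cite{AFGLZ}; see also \cite{ACCS,DGS,FA1}. An expansion in the whole space, outside a narrow window around $\omega_M$, was obtained in \cite{MPS}, and the window was removed in \cite{LS}. The statements above are therefore known, except that our constants need no lower bound on the frequency. What we contribute is the proof, which compares with the existing methods as follows.

\begin{enumerate}
\item The proof in \cite{LS} starts from a coupled system of volume and surface integral equations. It expands five integral operators, splits the Neumann--Poincar\'e operator along its eigenvalue $-1/2$, inverts the resulting block operator, and evaluates its coefficients by surface integral identities. Equal and unequal sound speeds are treated separately, and the analysis is repeated for the resolvent. A similar system underlies the resolvent formula of \cite{MP}. Here one estimate, Proposition \ref{pr}, covers all cases, and none of these steps is needed.

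\item The closest method is the variational one of Feppon and Ammari \cite{FA2}, developed further in \cite{LSfp,DLS}. It poses the problem in the bubble by means of the exterior Dirichlet-to-Neumann map, and separates the constants from the functions of mean zero. We borrow this separation. On that route, a whole-space expansion requires solving the exterior Dirichlet problem, expanding it at low frequency, solving an auxiliary problem on the mean-zero functions, and reconstructing the outer field. We estimate the given solution directly, and one formula represents it inside and outside the bubble. The only stability estimate we need comes from the static energy identity \eqref{eq:energy}. The damping term comes from the constant $i\lambda/4\pi$ in the expansion of $G_\lambda$.

\item The individual tools are not new. For volume integral equations with a contrast in the principal part, see \cite{Co}. The coercivity of the Newtonian potential is classical; see \cite{CCC} for its use in scattering by compact sets. Pairing with the equilibrium density goes back, in this problem, to \cite{AFGLZ}. Energy estimates for small high-contrast inclusions are used in \cite{Ng}. The scaling and duality arguments in Lemma \ref{le:scale}(a),(c) are those of \cite[Lemma 2.3]{LS}, and we prove them again.
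\end{enumerate}

\noindent Section \ref{sec:aux} contains three elementary lemmas. Section \ref{sec:field} proves the main estimate and Theorem \ref{th:field}, and Section \ref{sec:res} deduces Theorem \ref{th:res} and Corollary \ref{co}. These sections rely only on the Sobolev and Poincar\'e inequalities, the trace and extension theorems, interior regularity for $\Delta$, and the fact that an entire radiating solution of the Helmholtz equation vanishes \cite{Ev,CK}. Section \ref{sec:poles} proves Theorem \ref{th:poles} and is not used elsewhere.

\section{Estimates of the volume potentials}\label{sec:aux}

A translation replaces the weighted norms by equivalent ones, so we take $y_0=0$ and write $B_r:=B_r(0)$. We always assume that $\vep$ is small; in particular $\Omega_\vep=\vep\Omega\subset B_1$. The symbols $\lesssim$ and $O(\cdot)$ hide constants of the same kind as $C$.

Let $X:=H^1(\Omega)$. Functions on $\R^3$ are regarded as elements of $X$ by restriction. Let $X'$ be the space of bounded linear functionals on $X$, with norm $\|\cdot\|$. By the Riesz theorem, each $T\in X'$ can be written as
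\begin{equation}\label{eq:riesz}
T(\phi)=\int_\Omega(g_0\phi+g\cdot\nabla\phi),\qquad \|g_0\|_{L^2(\Omega)}+\|g\|_{L^2(\Omega)}\lesssim\|T\|.
\end{equation}
Thus $T$ defines a distribution on $\R^3$ supported in $\overline\Omega$, and $G_\lambda*T\in H^1_\loc(\R^3)$. An example is the equilibrium measure
\[
\mu(\phi):=\int_\Gamma(S_0^{-1}1)\,\phi\,d\sigma .
\]
It satisfies $\mu(1)=\cO$. Also $G_0*\mu=1$ in $\Omega$, since this potential is harmonic in $\Omega$ and has trace $1$.

\begin{lemma}\label{le:pot}
For all sufficiently small $\lambda\in\CC$ and all $T\in X'$,
\begin{enumerate}[(a)]
\item $\|T\|\lesssim\|G_\lambda*T\|_X$;
\item $\displaystyle\mu(G_\lambda*T)=\Big(1+\frac{i\lambda\cO}{4\pi}\Big)T(1)+O(|\lambda|^2\|T\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first $\lambda=0$. The potential $\Phi:=G_0*T$ solves $-\Delta\Phi=T$, and $\Phi=O(|x|^{-1})$, $\nabla\Phi=O(|x|^{-2})$ at infinity. Hence $\Phi$ lies in $\dot H^1:=\{\phi\in L^6(\R^3):\nabla\phi\in L^2(\R^3)\}$, and by density of the test functions
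\begin{equation}\label{eq:energy}
\int_{\R^3}\nabla\Phi\cdot\nabla\phi=T(\phi)\qquad\text{for all }\phi\in\dot H^1 .
\end{equation}
Taking for $\phi$ the $H^1(\R^3)$-extension of an element of $X$ gives $\|T\|\lesssim\|\nabla\Phi\|_{L^2(\R^3)}$. Taking $\phi=\overline\Phi$ then gives
\begin{equation}\label{eq:coer}
\|T\|^2\lesssim\|\nabla\Phi\|_{L^2(\R^3)}^2=T(\overline\Phi)\le\|T\|\,\|\Phi\|_X ,
\end{equation}
which is (a). The left side of \eqref{eq:energy} is symmetric, so $\mu(G_0*T)=T(G_0*\mu)=T(1)$, which is (b).

Now let $|\lambda|\le1$ and write
\[
G_\lambda=G_0+\frac{i\lambda}{4\pi}+r_\lambda,\qquad r_\lambda(x):=\frac1{4\pi}\sum_{n\ge2}\frac{(i\lambda)^n}{n!}|x|^{n-1}.
\]
On a fixed ball $B\supset\Omega-\Omega$, the derivatives of $r_\lambda$ of order $j\le2$ are $O(|\lambda|^2|x|^{1-j})$. Hence $\|r_\lambda\|_{H^2(B)}\lesssim|\lambda|^2$. By \eqref{eq:riesz} and the Cauchy--Schwarz inequality, $r_\lambda*T$ and its gradient are $O(|\lambda|^2\|T\|)$ in $\Omega$. Therefore
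\begin{equation}\label{eq:exp}
G_\lambda*T=G_0*T+\frac{i\lambda}{4\pi}T(1)+O(|\lambda|^2\|T\|)\qquad\text{in }X.
\end{equation}
This gives $\|T\|\lesssim\|G_\lambda*T\|_X+|\lambda|\,\|T\|$, and (a) follows for small $\lambda$. Applying $\mu$ to \eqref{eq:exp} gives (b).
\end{proof}

The second lemma relates the scale of the bubble to that of the background.

\begin{lemma}\label{le:scale}
Let $\kappa\in\overline{\CC_+}$ with $|\kappa|\le Z/c_0$. For $\psi\in H^2(B_1)$, $g\in L^2_\alpha$ and $T\in X'$,
\begin{enumerate}[(a)]
\item $|\psi(0)|\lesssim\|\psi\|_{H^2(B_1)}$ and $\|\psi(\vep\,\cdot)-\psi(0)\|_X\lesssim\vep^{1/2}\|\psi\|_{H^2(B_1)}$;
\item $\|G_\kappa\|_{L^2_{-\alpha}}\lesssim1$, and $\|G_\kappa*g\|_{H^2(B_r)}\lesssim\|g\|_{L^2_\alpha}$ for each fixed $r$;
\item $\|(G_{\vep\kappa}*T)(\cdot/\vep)-\vep\,T(1)\,G_\kappa\|_{L^2_{-\alpha}}\lesssim\vep^{3/2}\|T\|$.
\end{enumerate}
\end{lemma}

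\begin{proof}
(a) We use $H^2(B_1)\subset W^{1,6}(B_1)\subset C^{0,1/2}(\overline{B_1})$. H\"older continuity bounds $\psi(0)$ and the $L^2$ part of the norm. For the gradient,
\[
\|\nabla[\psi(\vep\,\cdot)]\|_{L^2(\Omega)}\lesssim\|\nabla[\psi(\vep\,\cdot)]\|_{L^6(\Omega)}=\vep^{1/2}\|\nabla\psi\|_{L^6(\Omega_\vep)} .
\]

(b) We have $|G_\kappa|\le G_0$. Since $\alpha>1/2$, the norm $\|G_0(x-\cdot)\|_{L^2_{-\alpha}}$ is bounded for $x\in B_{r+1}$. This proves the first claim, and shows that $|G_\kappa*g|\lesssim\|g\|_{L^2_\alpha}$ in $B_{r+1}$. Now apply interior regularity to $-\Delta(G_\kappa*g)=\kappa^2G_\kappa*g+g$.

(c) Let $g\in C_c^\infty(\R^3)$ and $\psi:=G_\kappa*g$. Since $G_{\vep\kappa}(y)=\vep G_\kappa(\vep y)$ and the kernel is even,
\[
\int_{\R^3}\big[(G_{\vep\kappa}*T)(x/\vep)-\vep\,T(1)G_\kappa(x)\big]g(x)\,dx=\vep\,T\big(\psi(\vep\,\cdot)-\psi(0)\big).
\]
By (a) and (b), the right side is $O(\vep^{3/2}\|T\|\,\|g\|_{L^2_\alpha})$. The claim follows by duality.
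\end{proof}

\begin{lemma}\label{le:D}
For $z\in\overline{\CC_+}$ with $|z|\le Z$, we have $\vep\lesssim|D_\vep(z)|\lesssim1$.
\end{lemma}

\begin{proof}
The upper bound is clear. If $|\omega_M^2-z^2|\ge\omega_M^2/2$, then $|D_\vep(z)|\ge\omega_M^2/4$ for small $\vep$. Otherwise $|z|^2\ge\re(z^2)\ge\omega_M^2/2$, and
\[
\frac{|D_\vep(z)|}{|z|}\ge-\im\frac{D_\vep(z)}{z}=\Big(\frac{\omega_M^2}{|z|^2}+1\Big)\im z+\frac{\vep\cO}{4\pi c_0}\re(z^2)\ge\frac{\vep\cO\omega_M^2}{8\pi c_0}.\qedhere
\]
\end{proof}

\section{Uniform asymptotics of the acoustic field}\label{sec:field}

We treat incident waves and sources together. The mean value over $\Omega$ is denoted by $\langle\cdot\rangle$.

\begin{proposition}\label{pr}
Let $0<\vep<\vep_0$ and $0<|z|\le Z$. Let $v\in H^2_\loc(\R^3)$ and $u\in H^1_\loc(\R^3)$ be weak solutions of
\begin{equation}\label{eq:uv}
-c_0^2\Delta v-z^2v=h,\qquad-\nabla\cdot\frac1{\rho_\vep}\nabla u-\frac{z^2}{k_\vep}u=\frac f{k_\vep}\qquad\text{in }\R^3,
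\end{equation}
where $f,h\in L^2_\loc(\R^3)$ coincide outside $\Omega_\vep$. Assume either that $\im z>0$ and $u-v\in L^2(\R^3)$, or that $z>0$ and $u-v$ is radiating. Put
\[
F:=f(\vep\,\cdot),\qquad N:=\|v\|_{H^2(B_1)}+\|F\|_{L^2(\Omega)}.
\]
Then
\begin{equation}\label{eq:main}
\Big\|u-v-\frac{\vep\cO}{D_\vep(z)}\big(z^2v(0)+\langle F\rangle\big)G_{z/c_0}\Big\|_{L^2_{-\alpha}}\lesssim\frac{\vep^{3/2}N}{|D_\vep(z)|}.
\end{equation}
\end{proposition}

\begin{proof}
Set $U:=u(\vep\,\cdot)$, $V:=v(\vep\,\cdot)$ and $\lambda:=\vep z/c_0$, and let
\[
m:=\langle U\rangle,\qquad M:=\|U\|_X+N,\qquad E:=\vep^2M+\vep^{1/2}N .
\]
The number $M$ is finite, and it will be bounded in Step 4. By Lemma \ref{le:scale}(a),
\begin{equation}\label{eq:V}
|v(0)|+\|V\|_X\lesssim N,\qquad\|V-v(0)\|_X\lesssim\vep^{1/2}N .
\end{equation}

\textbf{Step 1: the bubble as a source.} Multiply the two equations in \eqref{eq:uv} by $c_0^{-2}$ and $\rho_0$ respectively, subtract their weak forms, and rescale. Since $\rho_0/k_0=c_0^{-2}$, we obtain $(-\Delta-\lambda^2)(U-V)=T$ in $\R^3$, where $T\in X'$ is given by
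\begin{equation}\label{eq:T}
T(\phi):=-A\int_\Omega\nabla U\cdot\nabla\phi+\int_\Omega q\,\phi,
\end{equation}
with
\[
A:=\frac{\rho_0}{\rho_1\vep^2}-1,\qquad q:=\frac{\rho_0}{k_1}(z^2U+F)-\frac{\vep^2}{c_0^2}\big(z^2U+h(\vep\,\cdot)\big).
\]
The function $U-V-G_\lambda*T$ is an entire solution of the Helmholtz equation. It is square integrable if $\im z>0$ and radiating if $z>0$, so it vanishes:
\begin{equation}\label{eq:LS}
U-V=G_\lambda*T\qquad\text{in }\R^3 .
\end{equation}
Moreover $\|\vep^2h(\vep\,\cdot)\|_{L^2(\Omega)}=\vep^{1/2}\|h\|_{L^2(\Omega_\vep)}\lesssim\vep^{1/2}N$, by the equation for $v$. Hence
\begin{equation}\label{eq:q}
q=\frac{\rho_0}{k_1}(z^2U+F)+O(E)\quad\text{in }L^2(\Omega),\qquad\|q\|_{L^2(\Omega)}\lesssim M .
\end{equation}

\textbf{Step 2: the field is almost constant in the bubble.} Lemma \ref{le:pot}(a) and \eqref{eq:LS} give $\|T\|\lesssim\|U-V\|_X\lesssim M$. Taking $\phi=\overline{U-m}$ in \eqref{eq:T}, we find
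\[
A\|\nabla U\|^2_{L^2(\Omega)}\le\big(\|T\|+\|q\|_{L^2(\Omega)}\big)\|U-m\|_X\lesssim M\|U-m\|_X .
\]
Since $A\gtrsim\vep^{-2}$ and $\Omega$ is connected, the Poincar\'e inequality applies. We have shown that
\begin{equation}\label{eq:const}
\|T\|\lesssim M,\qquad\|U-m\|_X\lesssim\vep^2M .
\end{equation}

\textbf{Step 3: the scalar equation.} Let $p:=T(1)/\cO$ and $\theta:=1+i\lambda\cO/4\pi$. Take $\phi=1$ in \eqref{eq:T}. By \eqref{eq:q} and the identity $\rho_0|\Omega|/k_1=\cO/\omega_M^2$,
\begin{equation}\label{eq:s1}
\omega_M^2\,p=z^2m+\langle F\rangle+O(E).
\end{equation}
Next apply $\mu$ to \eqref{eq:LS}. By \eqref{eq:V} and \eqref{eq:const}, the left side becomes $\cO(m-v(0))+O(E)$. By Lemma \ref{le:pot}(b), the right side becomes $\theta\cO p+O(\vep^2M)$. Thus
\begin{equation}\label{eq:s2}
m=v(0)+\theta p+O(E).
\end{equation}
Insert \eqref{eq:s2} into \eqref{eq:s1}. Since $\omega_M^2-\theta z^2=D_\vep(z)$, the result is
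\begin{equation}\label{eq:s3}
D_\vep(z)\,p=z^2v(0)+\langle F\rangle+O(E).
\end{equation}

\textbf{Step 4: closing the estimate.} Using \eqref{eq:const}, \eqref{eq:s2} and \eqref{eq:s3} in turn, together with both bounds of Lemma \ref{le:D}, we get
\[
M\lesssim|m|+N+\vep^2M\lesssim|p|+N+\vep^2M\lesssim\frac{N+\vep^2M}{|D_\vep(z)|}\lesssim\frac N{|D_\vep(z)|}+\vep M .
\]
For small $\vep$ the last term is absorbed. Hence $M\lesssim N/|D_\vep(z)|\lesssim N/\vep$, and so $E\lesssim\vep^{1/2}N$. Now \eqref{eq:const} and \eqref{eq:s3} give
\[
\|T\|\lesssim\frac N{|D_\vep(z)|},\qquad
T(1)=\frac{\cO\big(z^2v(0)+\langle F\rangle\big)}{D_\vep(z)}+O\Big(\frac{\vep^{1/2}N}{|D_\vep(z)|}\Big).
\]
Since $u-v=(G_\lambda*T)(\cdot/\vep)$, estimate \eqref{eq:main} follows from Lemma \ref{le:scale}(b),(c) with $\kappa=z/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:field}]
Apply Proposition \ref{pr} with $z=\omega$, $u=u_{\omega,\vep}$, $v=u^{in}_\omega$ and $f=h=0$.
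\end{proof}

\section{Uniform asymptotics of the resolvents}\label{sec:res}

\begin{proof}[Proof of Theorem \ref{th:res}]
Suppose first that $\im z>0$. We apply Proposition \ref{pr} to $v=R_0(z)h$ and $u=R_\vep(z)f$, which both lie in $L^2(\R^3)$. By Lemma \ref{le:scale}(b), $\|v\|_{H^2(B_1)}\lesssim\|h\|_{L^2_\alpha}$.

For (1), take $f=\chi_{a,\vep}h$. Then
\[
|\langle F\rangle|\lesssim\|F\|_{L^2(\Omega)}=a\vep^{1/2}\|h\|_{L^2(\Omega_\vep)}\lesssim\vep^{1/2}\|h\|_{L^2_\alpha}.
\]
So $N\lesssim\|h\|_{L^2_\alpha}$, and the term $\langle F\rangle$ in \eqref{eq:main} can be moved into the error.

For (2), take $f=h$. Lemma \ref{le:scale}(a) gives
\[
\|F\|_{L^2(\Omega)}\lesssim\|h\|_{H^2(B_1)},\qquad|\langle F\rangle-h(0)|\lesssim\vep^{1/2}\|h\|_{H^2(B_1)}.
\]
So $\langle F\rangle$ can be replaced by $h(0)$ in \eqref{eq:main}, within the stated error.

For real $z\ne0$, use these estimates at $z+i\delta$, with $Z+1$ in place of $Z$, and let $\delta\downarrow0$. The resolvents converge in $L^2_{-\alpha}$ by their definition on the real axis. By dominated convergence, $v(0)$ converges, and so does $G_{(z+i\delta)/c_0}$ in $L^2_{-\alpha}$. Finally $D_\vep(z)\neq0$ by Lemma \ref{le:D}. Both estimates therefore pass to the limit.
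\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
The first claim holds because $k_\vep=k_0\chi_{a,\vep}$ with $a=k_1/k_0$. If $z\neq\pm\omega_M$, then $D_\vep(z)$ has a nonzero limit. If $z=\pm\omega_M$, then $\vep z^2\cO/D_\vep(z)=4\pi ic_0/z$ and $|D_\vep(z)|\gtrsim\vep$. With Lemma \ref{le:scale}(a),(b), this proves (1). If $h$ vanishes near $y_0$, then $k_\vep h=k_0h$ for small $\vep$, so (2) follows from (1).
\end{proof}

\section{The Minnaert resonances as poles of the resolvent}\label{sec:poles}

To count the poles, we combine Lemma \ref{le:pot} with the reduction to a holomorphic scalar equation used in \cite{FA2,DLS}. The operator $-H_\vep$ is a black box Hamiltonian \cite[Lemma 2.3]{LSW}. By \cite[Theorems 4.4 and 4.9]{DZ}, its resolvent continues meromorphically to $\CC$, and $z\ne0$ is a pole if and only if there is a nonzero $u\in H^1_\loc(\R^3)$ with the following two properties. It solves the second equation in \eqref{eq:uv} with $f=0$, and outside some ball it equals $G_{z/c_0}*g$ for some $g\in L^2_{\mathrm{comp}}$.

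\begin{proof}[Proof of Theorem \ref{th:poles}]
Let $|z|\le Z$ be complex, and put $\kappa:=z/c_0$, $\lambda:=\vep\kappa$ and $L:=-\Delta-\kappa^2$.

For a solution $u$ of the homogeneous equation, $Lu$ is supported in $\overline{\Omega_\vep}$, and the condition at infinity is equivalent to $u=G_\kappa*Lu$. To see this, recall that $e=G_\kappa*Le$ for every compactly supported distribution $e$. One direction follows by taking $e=u-G_\kappa*g$. For the other, take $e=\chi u$ with $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $\overline{\Omega_\vep}$; this gives $(1-\chi)u=G_\kappa*L((1-\chi)u)$. Hence $z\ne0$ is a resonance if and only if some nonzero $U\in X$ satisfies $U=G_\lambda*T$ in $\Omega$, where $T$ is given by \eqref{eq:T} with $f=h=0$.

By \eqref{eq:coer}, the Sobolev inequality and the Lax--Milgram lemma, $T\mapsto G_0*T$ is an isomorphism from $X'$ onto $X$. By \eqref{eq:exp} and a Neumann series, $T\mapsto G_\lambda*T$ has a uniformly bounded inverse $\Lambda_\lambda$ for small $\lambda$, holomorphic in $\lambda$. The equation for $U$ thus reads $b_z(U,\cdot)=0$ on $X$, where
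\[
b_z(U,\phi):=(\Lambda_\lambda U)(\phi)+A\int_\Omega\nabla U\cdot\nabla\phi-\Big(\frac{\rho_0}{k_1}-\frac{\vep^2}{c_0^2}\Big)z^2\int_\Omega U\phi .
\]
On $X_0:=\{\phi\in X:\langle\phi\rangle=0\}$ we have $\re b_z(\phi,\overline\phi)\gtrsim\vep^{-2}\|\phi\|_X^2$, while $|b_z(1,\phi)|\lesssim\|\phi\|_X$. So there is a unique $U_z\in1+X_0$ such that $b_z(U_z,\cdot)=0$ on $X_0$. It is holomorphic in $z$ and satisfies $\|U_z-1\|_X\lesssim\vep^2$. Every solution $U$ equals $\langle U\rangle U_z$. Therefore $z\neq0$ is a resonance if and only if $b_z(U_z,1)=0$.

Let $\theta=1+i\lambda\cO/4\pi$, as before. Lemma \ref{le:pot}(b) with $T=\Lambda_\lambda U_z$ gives $\theta\,(\Lambda_\lambda U_z)(1)=\cO+O(\vep^2)$. Consequently, uniformly for $|z|\le Z$,
\[
d(z):=\frac{\omega_M^2\theta}{\cO}\,b_z(U_z,1)=\omega_M^2-\theta z^2+O(\vep^2)=D_\vep(z)+O(\vep^2).
\]
The function $d$ is holomorphic, $\theta\ne0$, and $d(z)=\omega_M^2-z^2+O(\vep)$. By Rouch\'e's theorem, $d$ has exactly two zeros $z_\pm$ in $|z|<Z$, and $z_\pm=\pm\omega_M+O(\vep)$. Substituting back into $d(z_\pm)=0$ gives
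\[
z_\pm^2=\omega_M^2\mp i\vep\frac{\omega_M^3\cO}{4\pi c_0}+O(\vep^2),
\]
and the stated expansion follows by taking square roots.

It remains to exclude $z=0$. Fix $\vep$ and $h\in L^2_{\mathrm{comp}}$. Proposition \ref{pr} with $f=h$, together with Lemma \ref{le:scale}(b), shows that $R_\vep(z)h$ stays bounded in $L^2_\loc$ as $z\to0$ in $\CC_+$. Hence $0$ is not a pole.
\end{proof}

\end{document}
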